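# Predicting Majority Cellular Automata with Moore Neighborhoods Is P-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of predicting the state of a cell after a given number of steps of a majority cellular automaton. This problem was recently shown to be P-complete for the four-cell von Neumann neighborhood in the plane. We settle it for the other standard choice: prediction is P-complete for the $3\times3$ Moore neighborhood, and for Moore neighborhoods of every radius in every dimension $d\ge2$. We also prove P-completeness for every symmetric neighborhood that is not contained in a plane, and for all sufficiently large dilates of any symmetric convex body in the plane. Some of our wires use monochromatic and chessboard sets like those with which Nakar and Ron test configuration stability.

## 1 Introduction

Majority cellular automata are among the simplest models of local agreement, and serve as models of voting and of magnetic domains. A *neighborhood* is a finite set $N\subset\mathbb Z^d\setminus\{0\}$ with $N=-N$. Given a configuration $\sigma:\mathbb Z^d\to\{-1,+1\}$, one step of the majority rule produces the configuration

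$$\mathrm{Maj}_N(\sigma)(z)=\operatorname{sign}\sum_{c\in N\cup\{0\}}\sigma(z+c).$$

The sum has an odd number of terms, so there are no ties. A cell in state $+1$ is *active*. The two standard neighborhoods in the plane are the *von Neumann neighborhood* $\{\pm e_1,\pm e_2\}$ and the *Moore neighborhood* $\{-1,0,1\}^2\setminus\{0\}$.

In the *prediction problem* for $N$, the input consists of a configuration $\sigma$ on a torus $\mathbb Z_n^d$, a cell $z$, and a time $t$. We view $\sigma$ as a periodic configuration on $\mathbb Z^d$, and ask whether $z$ is active in $\mathrm{Maj}_N^t(\sigma)$. Every orbit on the torus has period at most two after polynomially many steps [GO81, GFP85]. Hence the problem is in P, and the encoding of $t$ does not matter. If it is P-complete, then it cannot be solved in polylogarithmic parallel time with polynomially many processors, unless $\mathrm{NC}=\mathrm P$.

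In 1997, Moore [Moo97] proved P-completeness for the nearest-neighbor rule in dimension $d\ge3$, and suggested that the planar case might have a fast parallel algorithm. The difficulty in the plane is to make two signals cross. For the von Neumann neighborhood, Montealegre and Ríos-Wilson [MR26] recently overcame this difficulty and proved P-completeness. To our knowledge, the problem has remained open for the Moore neighborhood. Adding neighbors does not obviously preserve hardness, since every neighbor has the same vote and none can be ignored.

In this work, we approach the problem through the structure of *stable* configurations, namely those that return to themselves after two steps. Nakar and Ron [NR25] studied such configurations for the purpose of property testing, and we borrow their view of a stable configuration as made of fixed monochromatic sets and toggling chessboard sets, where a thin chessboard set is fragile: one defect unravels all of it. We use a similar fragility to carry signals. They also overwrite a periodic set of rows with a fixed pattern, so that what remains is a simpler system. This resembles the way we cancel the votes of unwanted neighbors.

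### 1.1 Our results

Throughout, completeness is with respect to logspace many-one reductions. Our main result covers all Moore neighborhoods.

**Theorem 1.** *For every $d\ge2$ and $r\ge1$, the prediction problem for $N=\{-r,\dots,r\}^d\setminus\{0\}$ is P-complete.*

Beyond the plane, the shape of the neighborhood plays no role.

**Theorem 2.** *The prediction problem is P-complete for every neighborhood whose linear span has dimension at least three.*

In the plane, every convex shape is hard at a sufficiently large scale. This includes discs and diamonds.

**Theorem 3.** *Let $K\subset\mathbb R^2$ be a compact convex set with nonempty interior and $K=-K$. For all sufficiently large $r$, the prediction problem for $(rK\cap\mathbb Z^2)\setminus\{0\}$ is P-complete.*

We do not classify all planar neighborhoods. For example, the six-cell neighborhood of the triangular lattice is not covered.

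### 1.2 An overview of the constructions and their analysis

**The $3\times3$ neighborhood.** We give each cell two vertices, one for even times and one for odd times. We start from a set of vertices that can only shrink. A wire is a thin subset that is stable until it is cut, and then burns along its length. As in [MR26], every wire eventually carries a signal, and the Boolean value is encoded in the arrival time.

The main step is a crossover. A diagonal wire, made of a monochromatic diagonal between two toggling ones, leaves some vertices unused. A horizontal chessboard row can pass through two of these vertices and burn without damaging the diagonal wire. The diagonal wire can then carry a later signal. We lay out a circuit so that at every crossing the two signals arrive in this order.

**All other neighborhoods.** We keep the cells of a sublattice $H$ free, and fill the remaining cells with a periodic pattern, which we call *walls*. The walls evolve in the same way whatever happens on $H$, and their votes cancel at every cell of $H$. Thus $H$ evolves by the majority rule with the smaller neighborhood $N\cap H$. Repeating this, we reach the von Neumann neighborhood. The walls are usually stripes. In one step they are toggling patterns obtained from an extremal argument.

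### 1.3 Related work

The closest result is that of Montealegre and Ríos-Wilson [MR26]. The encoding of values by arrival times is theirs, and Section 3 relies on their theorem. Section 2 does not rely on it. Concha-Vega and Perrot [CP25] earlier studied timed crossovers for sandpiles. The use of two opposite half-spaces to cancel votes, which is the first step in our proof of Theorem 2, goes back to Moore [Moo97].

Hardness was also known for several modified rules. These include planar majority with cell-dependent tie-breaking [CGMR22], and freezing majority on certain L-shaped neighborhoods [CGMP25]. Freezing majority is in NC on graphs of maximum degree four and is P-complete on graphs of maximum degree five [GMT13].

## 2 Hardness for the $3\times3$ neighborhood

In this section we prove Theorem 1 for $d=2$ and $r=1$.

### 2.1 Patterns and erosion

The *block* of a cell is the $3\times3$ square centered at it. Consider the graph on $\mathbb Z^2\times\{0,1\}$ in which $(z,p)$ is adjacent to $(z',1-p)$ for every $z'$ in the block of $z$. Every vertex has nine neighbors. A *pattern* is a set $S$ of vertices. We denote by $\Phi(S)$ the set of vertices that have at least five neighbors in $S$. The following is immediate by induction on $t$.

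**Observation 1.** *If the active cells at time $0$ are those $z$ with $(z,0)\in S$, then the active cells at time $t$ are those $z$ with $(z,t\bmod 2)\in\Phi^t(S)$.*

A step of *erosion* replaces $S$ by $S\cap\Phi(S)$. That is, all vertices with at most four neighbors in $S$ *die*. Erosion is monotone in $S$. If $\Phi(S)\subseteq S$, then iterating $\Phi$ is the same as eroding.

A pattern is *self-supporting* if $S\subseteq\Phi(S)$, and *stable* if $S=\Phi(S)$. No vertex of a self-supporting subset ever dies. A vertex of a pattern is *tight* if it has exactly five neighbors in the pattern. A tight vertex dies after any one of these neighbors does.

We draw a cell $z$ as `#` if both of its vertices are in the pattern, as `a` if only $(z,0)$ is, as `b` if only $(z,1)$ is, and as `.` otherwise. Let $E(z)$ count the symbols `#` and `a` in the block of $z$, and let $O(z)$ count the symbols `#` and `b`. Then $(z,0)$ has $O(z)$ neighbors in the pattern, and $(z,1)$ has $E(z)$. So a pattern is stable exactly when each cell satisfies the following condition.

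| symbol | `#` | `a` | `b` | `.` |
|---|---|---|---|---|
| $E$ | $\ge5$ | $\le4$ | $\ge5$ | $\le4$ |
| $O$ | $\ge5$ | $\ge5$ | $\le4$ | $\le4$ |

Everything below is invariant under the symmetries of the grid and under exchanging `a` with `b`. We use these symmetries freely.

### 2.2 Wires and pieces

We use four kinds of wires. Each one extends indefinitely in its own direction.

```
  strip        staircase      line           triple

  # # # #      . . # #        a b a b a      . . a # a
  # # # #      . # # .        # # # # #      . b # b .
               # # . .        # # # # #      a # a . .
                              # # # # #
```

The three monochromatic rows of a line are its *base*. All four wires are stable. In a strip every vertex has six neighbors. In a staircase, in a triple, and in the top row of a line, all vertices are tight and form a connected set.

A wire *burns* if its vertices, apart from those of a base, die along its whole length. A staircase, triple or line burns once any of its tight vertices dies. A *section* of a strip consists of two cells side by side across it. If a section is dead, then the vertices of the adjacent sections have at most four neighbors. The strip therefore burns at a speed of one section per step.

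Wires meet at the following *pieces*. Every wire that reaches the edge of a picture continues beyond it. The coordinate $x$ increases to the right and $y$ increases upwards.

```
      crossover (x = -4,...,5)       tee (x = -4,...,5)

  5   # # # . . . . . a #
  4   # # # # . . . b # b
  3   # # # # . . a # a .            . . . . # # . . . .
  2   a b a b a b # b . .            . . . . # # . . . .
  1   . . . . # # a . . .            . . . . # # . . . .
  0   . . . b # # . . . .            . . . b # # . . . .
 -1   . . a # a b a b a b            . . a # a b a b a b
 -2   . b # b . . # # # #            . b # b . . # # # #
 -3   a # a . . . # # # #            a # a . . . # # # #
 -4   # b . . . . . # # #            # b . . . . . # # #


      merge (x = -3,...,4)           bend (x = -3,...,4)

  2   . . . # # . . .                . . . # # . . .
  1   . . . # # . . .                . . . # # . . .
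  0   . . # # # # . .                . . . . # # . .
 -1   . # # . . # # .                . . . . . # # .
 -2   # # . . . . # #                . . . . . . # #


      strip anchor                   triple anchor

      . # # .                        . . . . # # .
      . # # .                        . . . # # # #
      . # # .                        . . . # # # #
      # # # #                        . . b # # # .
      # # # #                        . a # a . . .
      . # # .                        b # b . . . .
```

A crossover joins two lines and two triples. A tee joins a line, a triple and a strip. A merge joins two staircases and a strip, and a bend joins one staircase and a strip. Each anchor ends a single wire in a twelve-cell octagon. The wire leaves upwards in the first anchor and to the lower left in the second.

**Claim 2.** *Every piece is stable.*

*Proof.* The crossover is invariant under $(x,y)\mapsto(1-x,1-y)$ combined with exchanging `a` and `b`. It thus suffices to check the cells with $y\le0$. The values $E/O$ near the center are as follows.

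| | $x=-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|---|
| $y=0$ | 2/2 | 5/4 | 6/7 | 7/5 | 4/4 | 3/1 |
| $y=-1$ | 3/5 | 5/5 | 4/6 | 5/4 | 4/5 | 5/4 |
| $y=-2$ | 5/5 | 5/3 | 2/3 | 4/3 | 5/6 | 8/7 |
| $y=-3$ | 3/5 | 2/2 | 0/1 | 2/2 | 5/5 | 8/8 |

At the corner of the base, $(2,-4)$ has 3/3 and $(3,-4)$ has 5/5. Every other cell with $y\le0$ has the same block as a cell of a plain wire, or is empty and has $E,O\le3$.

For the tee the same values hold, except that $E$ is smaller by one at $(1,0)$, $(2,0)$ and $(3,0)$. In row $1$, the cells with $x=-1,0,1,2$ have 3/4, 6/7, 6/6 and 3/3.

In the merge and the bend we have $E=O$. In the left half of the merge, the cells $(0,1),(0,0),(-1,0),(-1,-1)$ have counts $7,6,5,5$, and the empty cells $(-1,1),(0,-1)$ have count $4$. In the bend, the cells $(1,1),(0,1),(1,0),(2,0)$ have counts $6,5,5,5$, and the empty cell $(2,1)$ has count $4$. All other nonempty cells of these two pieces have their usual counts, and all other empty cells have counts at most $3$.

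The octagon is self-supporting on its own. In both anchors, all empty cells have $E,O\le4$. In the triple anchor, the last `a` has 4/5, the last `b` has 5/4, and the last `#` of the diagonal has $E,O\ge5$. ∎

**Claim 3.** *Under erosion, the pieces behave as follows.*

1. *If one wire of a bend or of a tee burns, then all of its wires burn.*
2. *If both staircases of a merge burn, then its strip burns.*
3. *If one line of a crossover burns, then so does the other. If in addition one triple burns, then so does the other.*

*Proof.* In the bend, the vertices at $(0,1),(1,0),(2,0)$ are tight. They are connected to the staircase and adjacent to row $2$ of the strip, so they die if either wire burns. Their death makes the staircase burn and leaves $(1,1)$ with three neighbors. Hence the strip burns as well.

In the tee, suppose first that the line burns. Then the tight vertex $((1,0),0)$ dies. The vertex $((1,0),1)$ has now lost two of its six neighbors, namely $((1,0),0)$ and $((2,-1),0)$, and it dies. So does $((0,-1),0)$, which has lost $((1,0),1)$ and $((1,-1),1)$ out of six. It is adjacent to the tight vertex $((-1,-2),1)$, so the triple burns.

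Suppose next that the triple burns. This kills the cells $(-1,0)$, $(-1,-1)$ and $(-1,-2)$, and leaves $((0,-1),0)$ with at most three neighbors. That vertex is adjacent to the tight vertex $((1,-1),1)$, so the line burns. Once the line and the triple have both burnt, the strip has a free end in row $0$, and it burns too.

Finally, if the strip burns down to row $2$, then the vertices at $(1,1)$ have four neighbors and die. The tight vertices $((1,0),0)$ and $((1,-1),1)$ follow, so the line burns, and hence so does the triple.

In the merge, the death of both staircases leaves the strip with a free end in row $0$.

In the crossover, the vertices $((1,0),0)$ and $((0,1),1)$ are tight. Together with the top rows of the two lines, they form a connected set of tight vertices. Removing this set leaves one plain triple and two bases that are not adjacent to it. Item 3 follows. ∎

A *network* consists of finitely many pieces joined by long straight wires, with parts that are not joined kept far apart. A wire that is attached to only one piece must be a half-infinite strip, and is called a *port*. By Claim 2, every network is stable.

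**Definition 1 (closed set).** A set $Z$ of wires of a network is *closed* if it contains

- at every bend and every tee, none or all of the wires;
- at every merge, none, one or all of the wires;
- at every crossover, none of the wires, exactly the two lines, or all of the wires.

**Claim 4.** *If $Z$ is closed, then the network has a self-supporting subset that, away from the pieces, consists of exactly the wires not in $Z$.*

*Proof.* Keep every piece that has no wire in $Z$, and discard every piece whose wires are all in $Z$. At a merge with one staircase in $Z$, keep the bend that it contains. At a merge whose strip alone is in $Z$, keep the rows $y\le1$, where the cells $(0,1)$ and $(1,1)$ still have count $5$. At a crossover with its two lines in $Z$, keep the plain triple. Each of these subsets is self-supporting, and they agree along the wires. ∎

### 2.3 Gadgets

A *gadget* is a network whose ports are divided into inputs and outputs. For a set $I$ of inputs, we specify a set $f(I)$ of outputs that should burn when the inputs in $I$ do.

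| gadget | inputs | outputs | $f(I)$ |
|---|---|---|---|
| turn | 1 | 1 | the output, if $I\neq\emptyset$ |
| fork | 1 | 2 | both outputs, if $I\ne\emptyset$ |
| min | 2 | 1 | the output, if $I\ne\emptyset$ |
| max | 2 | 1 | the output, if $I$ contains both inputs |
| crossing | early, late | 2 | the outputs opposite to the inputs in $I$ |
| sink | 1 | 0 | $\emptyset$ |

In all other cases $f(I)=\emptyset$. Every set $I$ is *admissible*, except that at a crossing we exclude $I=\{\text{late}\}$.

**Claim 5.** *Each of these gadgets exists, with its ports leaving along any prescribed distinct coordinate half-axes (for a crossing, each output is opposite to its input). For every admissible $I$:*

1. *if the inputs in $I$ burn, then the outputs in $f(I)$ burn;*
2. *there is a closed set of wires whose ports are exactly $I\cup f(I)$.*

*Proof.* Using bends, strips and staircases can follow any route with $45^\circ$ turns and sufficiently long segments. The endpoint of a route can be adjusted by changing the lengths of one horizontal and one vertical segment. So the ports can be brought to the prescribed positions, provided their cyclic order is respected.

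A strip or a triple can be ended by an anchor. A line can be ended by a tee whose other two wires are anchored. A tee with one wire ended in this way *converts* between its other two wires. In particular, a line or a triple can be converted into a strip. Converting the line and the triple of a tee gives a *junction* of three strips. The pieces in these constructions form trees. They can therefore be drawn without overlaps, and the phases `a` and `b` can be matched along every wire.

A turn consists of bends, a fork is a junction, and a sink is an anchor. A max gadget is a merge whose staircases are the inputs.

For the min gadget we first build a *diode*. This is a junction, two of whose strips are led to the staircases of a merge. The third strip of the junction is the entrance, and the strip of the merge is the exit. If the entrance burns, then so does the exit. On the other hand, a closed set may contain the exit and no other wire of the diode. The min gadget is a junction with a diode on each input.

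A crossing is a crossover with all four wires converted into strips. The lines carry the early signal and the triples carry the late one.

Item 1 now follows from Claim 3. For Item 2, take $Z=\emptyset$ if $I$ is empty, and take all wires if $I$ contains all inputs. Three cases remain, each with a single input in $I$. For max, take the wires leading from that input to the merge. For min, take all wires except those that precede the exit of the other diode. For a crossing, take the two lines and their converters. ∎

We use finitely many gadgets. Enclose each one in a box that contains all of its pieces with a margin, so that near the boundary of the box there are only ports. By Claims 4 and 5, there is a constant $C$ such that the following hold for every gadget and every admissible $I$.

- **(Propagation)** If the first section outside the box is deleted from every input in $I$, then within $C$ steps of erosion the first section outside the box is dead on every output in $f(I)$.
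- **(Survival)** There is a self-supporting subset that, outside the box and along its boundary, consists of exactly the ports not in $I\cup f(I)$.

### 2.4 The reduction

We reduce from the monotone circuit value problem, which is P-complete [Gol77]. Let $g_1,\dots,g_k$ be the nodes of a circuit in topological order. Each node is a constant or an AND or OR of two earlier nodes. Let $v_j\in\{0,1\}$ be the value of $g_j$. The goal is to determine $v_k$.

We describe the layout on a coarse grid whose unit is $L$ cells, where $L$ is a sufficiently large constant times $k^2$. The coordinate $x$ increases eastwards, and $y$ now increases southwards. Gadgets are placed at grid points and are joined by strips along grid lines.

We first assign *ideal times*, measured in units of $L$ steps. A signal starts at time $0$ at each free end and moves at unit speed. A min or max gadget emits its signal at the minimum or maximum of the two arrival times. The other gadgets pass their signals on without delay. A signal has *offset* $o$ if it passes the point $(x,y)$ at time $x+y+o$. The offset does not change while the signal moves east or south.

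Node $g_j$ is represented by *bus* $j$. It runs east along the row $y=3j$ and ends in a sink at $x=4k(k+1)$. We maintain the following invariant:

$$\text{bus } j \text{ has offset } 4j+2v_j. \tag{1}$$

If $g_j$ is a constant, then bus $j$ starts with a free end at $x=-(7j+2v_j)$, and (1) holds.

If $g_j$ is a gate, we assign the columns $x=4kj$ and $x=4kj+2k$ to its two predecessors. In the column of a predecessor $g_i$ we build a *tap*, as follows.

1. The tap leaves bus $i$ at a fork and runs south. It passes each bus $h$ with $i<h<j$ at a crossing, where the tap is the early signal and the bus is the late one.
2. In row $3j-2$ it turns west and runs for $2(j-i)$ units. It then moves one unit south, returns east to its column, and continues south to row $3j$.

In row $3j$, the first tap turns east and meets the second one at a gadget. This is a min gadget if $g_j$ is an AND, and a max gadget if $g_j$ is an OR. Its output is bus $j$. Since $2(j-i)<2k$, the detours in Step 2 meet no other wire.

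During Step 1 the tap has offset $4i+2v_i\le4h-2$. Hence, at every crossing, the early signal precedes the late one by at least two units. The detour adds $4(j-i)$ to the offset, which becomes $4j+2v_i$. Taking the minimum or maximum over the two predecessors gives (1).

Let $x^*=4k(k+1)-1$, and let $z^*$ be a cell of bus $k$ at the coarse position $x^*$. Its ideal time is $x^*+7k+2v_k$. Set

$$T=L\,(x^*+7k+1).$$

Let $S$ be the pattern just constructed. The reduction outputs the configuration whose active cells are $\{z:(z,0)\in S\}$, on a torus large enough to contain $S$ with a margin, together with $z^*$ and $T$. The layout has $O(k^2)$ gadgets and polynomial size, and it is computable in logarithmic space.

### 2.5 Correctness of the reduction

The pattern $S$ satisfies the stability conditions everywhere except at the free ends, where vertices die. Thus $\Phi(S)\subseteq S$, and the evolution is erosion. It remains to show that the actual times are close to the ideal ones.

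For each strip $w$ of the layout, number its sections outside the boxes $1,\dots,m_w$ in the direction of the signal. We define a start time $\alpha_w$ and an arrival time $\beta_w=\alpha_w+m_w$ recursively. If $w$ begins at a free end, then $\alpha_w=0$. Otherwise $\alpha_w$ is obtained from the arrival times at the preceding gadget by the same rule as for ideal times.

Each $m_w$ differs from the ideal length of $w$ by $O(1)$ cells. So $\alpha_w+i$ is within $O(k^2)$ steps of the ideal time of section $i$, with a constant that does not depend on $L$. In particular, by the choice of $L$, the early input of every crossing has the smaller arrival time.

For a gadget and a time $s$, let $I(s)$ be the set of its inputs with arrival time at most $s$. Then $I(s)$ is admissible, and an output $w$ belongs to $f(I(s))$ exactly when $\alpha_w\le s$.

**Claim 6.** *Section $i$ of $w$ is entirely alive at all times $t<\alpha_w+i$. It is entirely dead at time $\alpha_w+i+CD_w$, where $D_w$ is the largest number of gadgets on a directed path leading to $w$.*

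*Proof.* We prove the first statement by induction on $t$. It holds for $t=0$. Assume it holds up to time $s=t-1$.

Consider any gadget. On each of its ports outside $I(s)\cup f(I(s))$, the first section outside the box has been alive up to time $s$. Take the self-supporting subset that Survival provides for $I(s)$. Its part inside the box receives all of its outside support from these sections, so this part is alive at time $s$.

Now let $t<\alpha_w+i$. It suffices to show that sections $i-1$, $i$ and $i+1$ are alive at time $s$. For those outside the boxes, this is the induction hypothesis. If $i=1$, then $s<\alpha_w$. So $w$ is the output of a gadget at which $w\notin f(I(s))$, and the adjacent section inside that box is alive by the previous paragraph. If $i=m_w$, then $s<\beta_w$. So $w\notin I(s)$ at the next gadget, and the adjacent section inside that box is alive as well.

We prove the second statement by induction on $D_w$. Since strips burn at unit speed, it suffices to treat $i=1$. At a free end, the first section dies at time $1$. Otherwise, consider the gadget preceding $w$, and let $I=I(\alpha_w)$, so that $w\in f(I)$. By the induction hypothesis, the last section of every input in $I$ is dead at time $\alpha_w+C(D_w-1)$. Only the ports of this gadget come within distance $C+1$ of its box. Hence Propagation and the monotonicity of erosion show that the first section of $w$ is dead $C$ steps later. ∎

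By Claim 6, both vertices of $z^*$ die within $O(k^2)$ steps of time $L(x^*+7k+2v_k)$. This time is $T+L$ if $v_k=1$, and $T-L$ if $v_k=0$. By the choice of $L$ and Observation 1, the cell $z^*$ is active at time $T$ if and only if $v_k=1$. This proves Theorem 1 for the $3\times3$ neighborhood. ∎

## 3 Hardness for the other neighborhoods

It is convenient to work in an arbitrary lattice $G\cong\mathbb Z^d$, where an input configuration is invariant under $nG$ for some $n$. We call a pair $(G,N)$ *hard* if its prediction problem is P-hard. Our starting point is the following result.

**Theorem (Montealegre and Ríos-Wilson [MR26]).** *Prediction for the majority rule with the von Neumann neighborhood on $n\times n$ tori is P-complete under logspace many-one reductions.*

In our terms, $(\mathbb Z^2,\{\pm e_1,\pm e_2\})$ is hard. Section 3.1 develops the reductions, and Sections 3.2–3.4 apply them.

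### 3.1 Auxiliary claims and observations

**Observation 7.** *If $N\subset G'\le G$ and $(G',N)$ is hard, then $(G,N)$ is hard.*

*Proof.* The cosets of $G'$ evolve independently. Choose $G''$ so that $G'\oplus G''$ has finite index $q$ in $G$. Extend an $nG'$-invariant configuration on $G'$ to $G'\oplus G''$ by making it invariant under $G''$, and set all other cells to $-1$. The result is $nqG$-invariant. ∎

**Definition 2 (walls).** Let $H\le G$ have finite index. *Walls* for $H$ are two periodic functions $w_0,w_1:G\to\{-1,0,+1\}$ that vanish exactly on $H$ and satisfy the following for $i\in\{0,1\}$.

1. For every $z\in H$, we have $\sum_{c\in N}w_i(z+c)=0$.
2. For every $z\notin H$, we have
$$w_{1-i}(z)\sum_{c\in N\cup\{0\}}w_i(z+c)\;>\;\bigl|\{c\in N: z+c\in H\}\bigr|.$$

**Claim 8.** *If $H$ has walls and $(H,N\cap H)$ is hard, then $(G,N)$ is hard.*

*Proof.* Extend a configuration $\sigma$ on $H$ by $w_0$. This multiplies the period by a constant. We show by induction that at time $t$ the configuration equals $\mathrm{Maj}_{N\cap H}^t(\sigma)$ on $H$, and equals $w_{t\bmod2}$ elsewhere. At a cell of $H$, the votes from outside $H$ cancel by Item 1. At any other cell, the votes from $H$ cannot change the outcome, by Item 2. ∎

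The simplest walls are stripes. Given a homomorphism $\varphi:G\to\mathbb Z$, we call $\varphi(z)$ the *level* of $z$, and write $n(u)=|\{c\in N:\varphi(c)=u\}|$.

**Claim 9.** *Let $M\ge1$ be an integer with $|\varphi(c)|\le M$ for all $c\in N$. Suppose that for every integer $1\le s\le M/2$,*

$$\frac{n(0)}2+\sum_{u=1}^{s-1}n(u)\;\ge\;\sum_{u=M-s}^{M}n(u). \tag{2}$$

*Then $H=\varphi^{-1}(M\mathbb Z)$ has walls.*

*Proof.* Let $w_0=w_1$ be $+1$ on the levels $1,\dots,M-1$ and $-1$ on the levels $M+1,\dots,2M-1$, modulo $2M$. This function is odd about every point of $H$, which gives Item 1.

For Item 2, by symmetry it suffices to consider a cell at a level $1\le s\le M/2$. We must show that its votes have a positive sum even if all of $H$ votes $-1$. The cell itself and its neighbors on the same level contribute $1+n(0)$. Consider a pair $\pm c\in N$ with $\varphi(c)=u>0$. It contributes $2$ if $u<s$, at least $0$ if $s\le u<M-s$, and at least $-2$ otherwise. By (2), the total is at least $1$. ∎

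A *cross* is a neighborhood that is contained in two lines through the origin, but not in one.

**Claim 10.** *Every cross is hard.*

*Proof.* By Observation 7, we may assume that $G=\mathbb Z^2$ and
$$N=\{\pm je_1:j\in A\}\cup\{\pm je_2:j\in B\},$$
where $A$ and $B$ are sets of positive integers with $|A|\ge|B|\ge1$.

Apply Claim 9 with $\varphi(x,y)=y$ and $M=\max B$. The left side of (2) is at least $|A|$, and the right side is at most $|B|$. By Claim 8, after rescaling the second coordinate, it suffices to treat the case $B=\{1\}$.

Now let $M=\max A$ and $H=M\mathbb Z\times\mathbb Z$. Then $(H,N\cap H)$ is a copy of the plane with the von Neumann neighborhood. It remains to find walls for $H$.

Let $U$ be the finite set of odd, $2M$-periodic functions $u:\mathbb Z\to\{-1,0,+1\}$ that vanish exactly on $M\mathbb Z$. Define
$$(Qu)(x)=u(x)+\sum_{j\in A}\bigl(u(x+j)+u(x-j)\bigr).$$
Choose $u_0,u_1\in U$ that maximize
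$$\sum_{x=1}^{M-1}u_0(x)\,(Qu_1)(x)=\frac12\sum_{x=0}^{2M-1}u_0(x)\,(Qu_1)(x).$$
The right side shows that this quantity is symmetric in $u_0$ and $u_1$. The signs $u_0(1),\dots,u_0(M-1)$ can be chosen independently, and the same holds for $u_1$. By maximality and the symmetries of $U$,
$$u_{1-p}(x)\,(Qu_p)(x)\ge0\qquad\text{for all }x\text{ and }p\in\{0,1\}. \tag{3}$$

Set $w_i(x,y)=u_p(x)$, where $p=(i+y)\bmod2$. Item 1 holds because $u_p$ is odd about every multiple of $M$.

For Item 2, let $x\notin M\mathbb Z$. Both vertical neighbors of $(x,y)$ have the value $u_{1-p}(x)=w_{1-i}(x,y)$ in $w_i$. So the left side of Item 2 is $2+u_{1-p}(x)(Qu_p)(x)$, which is at least $2$ by (3). The right side is at most $2$, since $[x-M,x+M]$ contains exactly two multiples of $M$. If it equals $2$, then $(Qu_p)(x)$ is a sum of $2|A|-1$ signs. This sum is odd, so the left side is at least $3$. ∎

### 3.2 The proof of Theorem 2

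We use the Sylvester–Gallai theorem (see [BM90]): a finite set of points in a real affine space, not all collinear, determines a line containing exactly two of them.

Apply it to the points at which the lines $\mathbb Rc$, for $c\in N$, meet a generic affine hyperplane. These points are not collinear, because $N$ spans a space of dimension at least three. We obtain a plane $V$ through the origin such that $N\cap V$ is a cross.

Since $V$ is rational, there is a homomorphism $\varphi:\mathbb Z^d\to\mathbb Z$ that vanishes on $V\cap\mathbb Z^d$ and at no point of $N\setminus V$. Take $M>2\max_{c\in N}|\varphi(c)|$. The right side of (2) is then zero, so $H=\varphi^{-1}(M\mathbb Z)$ has walls. Moreover, $N\cap H=N\cap V$. The theorem follows from Claims 8 and 10. ∎

### 3.3 The proof of Theorem 1

The case $d\ge3$ follows from Theorem 2, and the case $d=2$, $r=1$ was proved in Section 2. For the remaining cases, let $\varphi(x,y)=x+y$ and $M=2r$. Then $n(0)=2r$, and $n(u)=2r+1-u$ for $1\le u\le2r$.

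**The case $r\ge3$.** For $s=1$, inequality (2) reads $r\ge3$. Passing from $s$ to $s+1\le r$ adds $2r+1-s$ to the left side and $s+2\le2r+1-s$ to the right side. So (2) holds for all $s$. The neighborhood that remains consists of multiples of $(1,-1)$ and the pair $\pm(r,r)$. It is a cross, and Claims 8–10 apply.

**The case $r=2$.** Let $H$ be generated by $a=(2,2)$ and $b=(2,-2)$. Then $N\cap H=\{\pm a,\pm b\}$, which is a von Neumann neighborhood. The cells whose level is divisible by $4$ form the two cosets $H$ and $H'=H+(1,-1)$.

For $i\in\{0,1\}$, let $w_i$ be $+1$ on the levels $1,2,3$ and $-1$ on the levels $5,6,7$, modulo $8$. On $H'$, put
$$w_i\bigl((1,-1)+pa+qb\bigr)=(-1)^{i+p+q}.$$

The stripes cancel at every cell of $H\cup H'$. A cell of $H$ has two neighbors in $H'$. They differ by $b$ and so have opposite signs, which gives Item 1. A cell of $H'$ has two neighbors in $H$ and four neighbors in $H'$, all four with the sign opposite to its own. For such a cell, Item 2 reads $4-1>2$.

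For a cell in a stripe, it suffices to find $13$ wall cells of its own sign among the $25$ cells of its $5\times5$ square. At level $2$, its stripe provides $4+5+4=13$ cells. At level $1$, its stripe provides $5+4+3=12$ cells. The square also contains four consecutive cells of level $0$. Two of these lie in $H'$ and have opposite signs, so one of them is the thirteenth. The other levels are symmetric. Claim 8 completes the proof. ∎

### 3.4 The proof of Theorem 3

Write $N_r=(rK\cap\mathbb Z^2)\setminus\{0\}$. We find a direction in which (2) holds and the top level contains a single point.

For a direction $\theta$ and $0\le\zeta\le1$, consider the chord of $K$ parallel to $\theta$ that lies a fraction $\zeta$ of the way from the origin to a parallel supporting line. Let $\ell_\theta(\zeta)$ be its length. By convexity and symmetry, $\ell_\theta$ is concave and non-increasing. In particular, $\ell_\theta(\zeta)\ge\ell_\theta(0)/2$ for $\zeta\le1/2$.

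Choose a direction $\theta_0$ that is not parallel to any segment in the boundary of $K$. Then $\ell_{\theta_0}(\zeta)\to0$ as $\zeta\to1$. By continuity, there are $0<\eta<1/4$ and an open arc $\Theta$ around $\theta_0$ such that
$$\ell_\theta(1-2\eta)\le\ell_\theta(0)/8\qquad\text{for all }\theta\in\Theta.$$

The convex hull of $N_r$ has $O(r)$ edges. On the other hand, $\Omega(r^{4/3})$ primitive integer vectors have direction in $\Theta$ and length at most $r^{2/3}$. So for large $r$, one such vector $b$ is parallel to no edge. Put
$$\varphi(z)=\det(b,z),\qquad M=\max_{N_r}\varphi,\qquad R=\max_{rK}\varphi.$$
By the choice of $b$, we have $n(M)=1$. Every point of $rK$ is within distance $O(1)$ of a lattice point of $rK$, so $M\ge(1-\eta)R$ for large $r$.

Measure the chords of $rK$ parallel to $b$ in units of $|b|$, and let $\lambda=\Omega(r^{1/3})$ be the length of the central one. Then $n(0)\ge\lambda-2$. For $u\ge1$, the number $n(u)$ is within $1$ of the length of the chord at level $u$. Consequently,
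$$n(u)\ge\lambda/2-1\quad\text{and}\quad n(M-u)\le\lambda/8+1\qquad\text{for }1\le u\le\eta R,$$
and $n(u)-n(M-u)\ge-2$ for $1\le u\le M/2$.

The left side of (2) minus its right side equals
$$\frac{n(0)}2-1-n(M-s)+\sum_{u=1}^{s-1}\bigl(n(u)-n(M-u)\bigr).$$
For large $r$ and $s\le\eta R$, every term of the sum is nonnegative, and the expression is at least $3\lambda/8-3$. For $\eta R<s\le M/2$, it is at least
$$\lfloor\eta R\rfloor\,(3\lambda/8-2)-R-(\lambda+2).$$
Both bounds are positive for large $r$, since $\lambda$ and $R$ tend to infinity.

By Claim 9, the sublattice $H=\varphi^{-1}(M\mathbb Z)$ has walls. The set $N_r\cap H$ consists of multiples of $b$ and one pair of points at the levels $\pm M$, so it is a cross. The theorem follows from Claims 8 and 10. ∎
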